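\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{trace}
\newcommand{\cn}{\mathbb C}
\newcommand{\CC}{\underline{\mathbb C}}
\newcommand{\CP}[1]{\mathbb CP^{#1}}
\newcommand{\RP}[1]{\mathbb RP^{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\mathrm d}
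\newcommand{\Ob}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Twistor lifts and Jacobi fields of harmonic two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that \emph{every} Jacobi field along a full harmonic map from the two-sphere to a sphere or a complex projective space is integrable. Hence these maps form complex manifolds, along which the energy is non-degenerate in the sense of Bott. We give formulae for the Morse index and nullity of all harmonic two-spheres in these spaces, full or not, and determine exactly which of them have non-integrable Jacobi fields. The proof shows that the obstructions to deforming a twistor lift are controlled by holomorphic differentials on the domain. For isotropic maps from surfaces of higher genus, it gives the index and nullity up to an error which is independent of the energy.
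\end{abstract}

\maketitle

\section{Introduction}

A map between Riemannian manifolds is \emph{harmonic} if it is a critical point of the energy. Non-constant harmonic maps from the two-sphere are branched minimal immersions; for a compact symmetric target, they are also the finite action solutions of a non-linear $\sigma$-model. They can be found by twistor methods. By work of E.~Calabi \cite{calabi} for spheres, and of A.~M.~Din and W.~J.~Zakrzewski \cite{din-zak} and J.~Eells and J.~C.~Wood \cite{eells-wood} for complex projective spaces, each harmonic two-sphere in one of these spaces is the projection of a horizontal holomorphic curve in a flag manifold. The general theory is due to F.~E.~Burstall and J.~H.~Rawnsley \cite{burstall-rawnsley}, and M.~Svensson and Wood \cite{svensson-wood} found explicit twistor lifts for the classical inner symmetric spaces.

These constructions list the harmonic maps, but do not say how they fit together. The infinitesimal deformations of a harmonic map are its \emph{Jacobi fields}; one of these is \emph{integrable} if it is tangent to a family of harmonic maps. If all are integrable, the linearized equation describes the space of solutions; integrability also governs the rate at which a harmonic map approaches a tangent map at an isolated singularity \cite{adams-simon}. It was established for the target $S^2$ by R.~Gulliver and B.~White \cite{gulliver-white} and for $\CP2$ by L.~Lemaire and Wood \cite{lemaire-wood-CP2}; for the manifold structure in the latter case, see T.~A.~Crawford \cite{crawford}. Lemaire and Wood then found non-integrable Jacobi fields for $S^3$ and $S^4$ \cite{lemaire-wood-S4}. Their examples are not \emph{full}, i.e., they lie in a smaller sphere, and the case of full maps was left open. The space of full harmonic maps to $S^4$ was shown to be a manifold when the energy is small \cite{bolton-woodward,bolton-fernandez}. For $S^{2m}$, L.~Fern\'andez \cite{fernandez} proved the conjecture of J.~Bolton and L.~M.~Woodward on its dimension. We settle the questions of integrability and smoothness in all dimensions as follows.

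\begin{theorem}\label{th:main}
Let $N$ be a sphere or a complex projective space. Then every Jacobi field along a full harmonic map $\varphi:S^2\to N$ is integrable. The full harmonic maps form a submanifold of the space of maps from $S^2$ to $N$, whose components are complex manifolds, and whose tangent space at $\varphi$ is the space of Jacobi fields along $\varphi$.
\end{theorem}

No assumption is made on branch points or higher ramification. The method also computes the Morse index and nullity of the energy. Recall that full harmonic two-spheres exist in $S^n$ only for $n$ even, and that a full harmonic two-sphere in $\CP n$ is the $k$th Gauss transform of a full holomorphic curve $f$ for some $k\in\{0,\ldots,n\}$, see \S\ref{subsec:lifts}.

\begin{theorem}\label{th:numbers}
{\rm (i)} Let $\varphi$ be a full harmonic map of energy $4\pi d$ from $S^2$ to the unit sphere $S^{2m}$. Then
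$$
\ind\varphi=(m-1)(4d-m),\qquad \nul\varphi=4d+2m^2 .
$$

{\rm (ii)} Let $\varphi:S^2\to\CP n$ be the $k$th Gauss transform of a full holomorphic curve $f$. Set $l=n-k$, and let $a$ and $b$ be the degrees of the associated curves $f_{(k-1)}$ and $f_{(k)}$. Then
$$
\ind\varphi=2(la+kb-kl),\qquad
\nul\varphi=2\bigl(a+b+(k-l)(a-b)+n+2kl\bigr).
$$
\end{theorem}

In particular, we obtain a short new proof that the full harmonic maps in (i) form a space of complex dimension $2d+m^2$ \cite{fernandez}. On the two-sphere the indices of energy and area agree \cite{ejiri-micallef}, so that the theorem also gives the index of these maps as minimal surfaces.

Maps which are not full are dealt with in Theorem \ref{th:non-full}, which shows that the phenomenon found by Lemaire and Wood is the only one: \emph{a non-constant harmonic two-sphere in $S^n$ has a non-integrable Jacobi field if and only if it is not full and has extra eigenfunctions}. There is a similar criterion for $\CP n$.

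To prove these results, we write the Hessian of the energy as a difference of two squares on the twistor space (Proposition \ref{pr:hessian}). This expresses the index and nullity in terms of an \emph{obstruction space} of closed matrix-valued $1$-forms (Theorem \ref{th:index}). The main step is Theorem \ref{th:differentials}. There we attach to an obstruction a holomorphic function of \emph{two} points of the surface, whose leading term along the diagonal is a holomorphic differential. On $S^2$ the function must therefore vanish, and for a full map this forces the obstruction to vanish. The argument also applies to many harmonic maps to Grassmannians (Corollary \ref{co:grass}). In higher genus it gives bounds, rather than formulae (Corollary \ref{co:genus} and Theorem \ref{th:sphere}).

The use of holomorphic differentials is modelled on Calabi's proof of isotropy \cite{calabi}; it was applied to Jacobi fields in \cite{lemaire-wood-CP2,lemaire-wood-S4}. The second variation for spheres has been studied by means of twistor lifts by N.~Ejiri \cite{ejiri-index,ejiri-boundary}, who found the index of the Veronese maps, by S.~Montiel and F.~Urbano \cite{montiel-urbano} for superminimal immersions in $S^4$, and by M.~Karpukhin \cite{karpukhin}, who gave lower bounds for the index. It is also the subject of a recent preprint of G.~Ball and J.~Madnick \cite{ball-madnick}. We have not compared our statements with theirs in detail, and claim no priority for any case of Theorem \ref{th:numbers}(i) obtained there.

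\section{Preliminaries}

\subsection{Jacobi fields}\label{subsec:jacobi}
Throughout, $M$ is a compact connected Riemann surface of genus $g$, with canonical bundle $K$ and local complex coordinate $z$. We write $\Gamma(\cdot)$ for smooth sections and $H^0(\cdot)$ for holomorphic ones.

Let $\varphi:M\to N$ be harmonic. The Hessian of the energy $E$ is a quadratic form on $\Gamma(\varphi^{-1}TN)$. We denote its (real) index and nullity by $\ind\varphi$ and $\nul\varphi$; the elements of its null space are the \emph{Jacobi fields}. A Jacobi field is \emph{integrable} if it equals $\pa\varphi_t/\pa t|_{t=0}$ for a smooth family of harmonic maps with $\varphi_0=\varphi$.

Say that $\varphi$ is \emph{regular} if it belongs to a smooth finite-dimensional family of harmonic maps whose differential at $\varphi$ is an isomorphism onto the space of Jacobi fields. In that case, all Jacobi fields are integrable; further, \emph{the family contains all harmonic maps near $\varphi$}. Indeed, by the implicit function theorem, the maps near $\varphi$ in $C^{2,\alpha}$ whose tension field has zero component orthogonal to the Jacobi fields form a submanifold of dimension $\nul\varphi$. This contains all nearby harmonic maps, and the given family is open in it.

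\subsection{Maps to complex Grassmannians}
We identify a smooth map $\varphi:M\to G_r(\cn^{n+1})$ with a rank $r$ subbundle of the trivial bundle $\CC^{n+1}$, and call it \emph{full} if its fibres span $\cn^{n+1}$. As in \cite{burstall-wood}, for orthogonal subbundles $\varphi$ and $\psi$ we set $A'_{\varphi,\psi}(s)=\pi_\psi(\pa_zs)$ for $s\in\Gamma(\varphi)$, where $\pi_\psi$ is orthogonal projection. For a matrix-valued $1$-form $A\,\dd z$ or $A\,\dd\zbar$, we write $\|A\|^2$ for the integral of $\Tr AA^*$ over $M$ with respect to $\frac{\mathrm i}{2}\,\dd z\wedge\dd\zbar$. We normalize the metric so that $\CP n$ has holomorphic sectional curvature $4$. Then the energy of the map $\varphi$ and the degree of the bundle $\varphi$ are given by
\begin{equation}\label{energy-degree}
E(\varphi)=\|A'_{\varphi^\perp,\varphi}\|^2+\|A'_{\varphi,\varphi^\perp}\|^2,\qquad
\pi\deg\varphi=\|A'_{\varphi^\perp,\varphi}\|^2-\|A'_{\varphi,\varphi^\perp}\|^2 .
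\end{equation}

\subsection{Horizontal holomorphic lifts}\label{subsec:lifts}
Let $k,l\ge0$ and $r\geq1$ satisfy $k+r+l=n+1$. Let $F$ be the manifold of orthogonal decompositions $\cn^{n+1}=\psi_0\oplus\psi_1\oplus\psi_2$ into \emph{legs} of dimensions $k,r,l$. We give it the complex structure of the manifold of flags $\beta_1\subset\beta_2$, where
$$
\beta_1=\psi_0,\qquad \beta_2=\psi_0\oplus\psi_1 .
$$
A map $\psi=(\psi_0,\psi_1,\psi_2):M\to F$ is holomorphic if and only if $A'_{\psi_i,\psi_j}=0$ for $i>j$. If, in addition, $A'_{\psi_0,\psi_2}=0$, we call it a \emph{horizontal holomorphic lift} of $\varphi=\psi_1$. Equivalently, $\beta_1$ and $\beta_2$ are holomorphic subbundles with $\pa_z\Gamma(\beta_1)\subset\Gamma(\beta_2)$. These are the superhorizontal lifts with three legs of \cite[\S5.3]{svensson-wood}. The maps $\varphi$ which have one are the \emph{strongly isotropic} harmonic maps \cite{erdem-wood}. We give $\varphi$ the holomorphic structure of $\beta_2/\beta_1$, and set
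$$
a=-\deg\beta_1,\qquad b=-\deg\beta_2=\deg\psi_2 .
$$

For a holomorphic map $f:M\to\CP n$, let $f_{(i)}$ be the holomorphic subbundle spanned, away from finitely many points, by the derivatives of order at most $i$ of local holomorphic sections of $f$; set $f_{(-1)}=0$. If $f$ is full, the harmonic map $\varphi=f_{(k)}\cap f_{(k-1)}^\perp$ is called its \emph{$k$th Gauss transform}, and maps of this form are called \emph{full isotropic}. We need the following result.

\begin{theorem}[\cite{calabi,din-zak,eells-wood}]\label{th:known}
Every full harmonic map $S^2\to\CP n$ is isotropic. A full isotropic map $\varphi:M\to\CP n$ has a unique horizontal holomorphic lift, given by $\beta_1=f_{(k-1)}$ and $\beta_2=f_{(k)}$. If $\varphi$ has image in $\RP n$, then $n=2m$ is even, $k=l=m$ and $\psi_2=\ov\psi_0$.
\end{theorem}

\section{The second variation from the twistor lift}\label{sec:second}

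In this section, $\psi$ is a horizontal holomorphic lift of a map $\varphi:M\to G_r(\cn^{n+1})$.

\subsection{The Hessian}
Let $\g$ be the trivial bundle with fibre $\mathfrak{gl}(n+1,\cn)$. It is graded by the subbundles
$$
\g_j=\sum_i\Hom(\psi_i,\psi_{i+j})\qquad(-2\le j\le2),
$$
and $\g_j^*=\g_{-j}$, where $^*$ is the Hermitian adjoint. We write $\xi_j$ for the component of $\xi$ in $\g_j$, and use notation such as $\g_{\le0}$ and $\xi_{>0}$ for sums of these. Let $\nabla$ be the sum of the induced connections on the legs, and set $\theta=A'_{\psi_0,\psi_1}+A'_{\psi_1,\psi_2}\in\g_1$. On sections of $\g$ we have
\begin{equation}\label{grading}
\pa_z\xi=\nabla_z\xi+[\theta,\xi],\qquad \pa_{\zbar}\xi=\nabla_{\zbar}\xi-[\theta^*,\xi].
\end{equation}
Thus $\pa_z$ maps $\Gamma(\g_j)$ to $\Gamma(\g_j\oplus\g_{j+1})$, and $\pa_{\zbar}$ maps it to $\Gamma(\g_j\oplus\g_{j-1})$. In particular, each $\g_{\le j}$ is a holomorphic subbundle, so that
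$$
T=\g_{>0}\cong\g/\g_{\le0}\qquad\text{and}\qquad\g_2\cong\g/\g_{\le1}
$$
are holomorphic bundles; $T$ is the pull-back by $\psi$ of the holomorphic tangent bundle of $F$. For $\xi\in\Gamma(T)$, set
$$
D\xi=(\pa_{\zbar}\xi)_{>0}\,\dd\zbar,\qquad L\xi=(\pa_z\xi)_2\,\dd z,\qquad
Q(\xi)=\|D\xi\|^2-\|L\xi\|^2 .
$$
Note that $D$ is the $\bar\pa$-operator of $T$, and that $Q$ is a Hermitian form.

Given $\xi\in\Gamma(T)$, set $X=\xi-\xi^*$ and $\psi^t=\exp(tX)\psi$. The variation field of $\psi_1^t$ is $\pi_{\varphi^\perp}X|_\varphi$. It depends only on $\xi_1$, and this gives a real-linear isomorphism from $\Gamma(\g_1)$ to the space of all vector fields along $\varphi$, by which we identify the two.

\begin{proposition}\label{pr:hessian}
The map $\varphi$ is harmonic, and its Hessian in the direction $\xi_1$ is $4Q(\xi)$. In particular, $Q(\xi)$ does not depend on $\xi_2$. Further, $L$ is the linearization of $A'_{\psi_0,\psi_2}\dd z$.
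\end{proposition}

\begin{proof}
For \emph{any} smooth map $\psi:M\to F$, write $e_{ij}=\|A'_{\psi_i,\psi_j}\|^2$. By \eqref{energy-degree},
\begin{gather*}
E(\psi_1)=e_{01}+e_{21}+e_{10}+e_{12},\\
-\pi\deg\psi_0=e_{01}+e_{02}-e_{10}-e_{20},\qquad
\pi\deg\psi_2=e_{02}+e_{12}-e_{20}-e_{21},
\end{gather*}
whence
\begin{equation}\label{identity}
E(\psi_1)=\pi(\deg\psi_2-\deg\psi_0)+2(e_{10}+e_{21}+e_{20}-e_{02}).
\end{equation}
The last four terms vanish for our lift. For the corresponding pairs $(i,j)$, the second fundamental form $A'_{\psi^t_i,\psi^t_j}$ is conjugate under $\exp(tX)$ to $t\,\pi_{\psi_j}(\pa_zX)|_{\psi_i}+O(t^2)$. Now $\pa_zX=\pa_z\xi-(\pa_{\zbar}\xi)^*$. By \eqref{grading}, its component in $\g_2$ is $(\pa_z\xi)_2$, and its component in $\g_{<0}$ is $-\bigl((\pa_{\zbar}\xi)_{>0}\bigr)^*$. Since the degrees do not depend on $t$, \eqref{identity} gives $E(\psi_1^t)=E(\varphi)+2t^2Q(\xi)+O(t^3)$, and the result follows.
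\end{proof}

\subsection{The obstruction space}
Set $H=H^0(T)=\ker D$ and $\Nn=H^0(K\otimes\g_2)$. If $\pa_{\zbar}\xi$ lies in $\g_{\le0}$, then $\pa_{\zbar}\pa_z\xi$ lies in $\g_{\le1}$; hence $L(H)\subset\Nn$. On $\Gamma(\g_2)$, the operator $L$ is the elliptic operator $\nabla'=\dd z\,\nabla_z$, and the kernel of its adjoint is $\Nn$. So we have an orthogonal decomposition
\begin{equation}\label{hodge}
\Gamma(K\otimes\g_2)=\Nn\oplus\nabla'\,\Gamma(\g_2).
\end{equation}

\begin{definition}
The \emph{obstruction space} $\Ob$ of $\psi$ is the space of \emph{closed} $\g$-valued $1$-forms $\omega=\eta+\zeta$, where $\eta\in\Nn$ and $\zeta$ is a $(0,1)$-form with values in $T=\g_{>0}$.
\end{definition}

\begin{lemma}\label{le:ob}
A form $\eta+\zeta$ of the above type is closed if and only if
\begin{equation}\label{adjoint}
\ip{L\xi}{\eta}=\ip{D\xi}{\zeta}\qquad\text{for all }\xi\in\Gamma(T).
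\end{equation}
The map $\omega\mapsto\eta$ on $\Ob$ has image $\Nn\cap L(H)^\perp$ and kernel $\ker D^*$. Hence
$$
\dim\Ob=\dim\coker(L:H\to\Nn)+\dim H^1(T).
$$
\end{lemma}

\begin{proof}
Denote the local coefficients of $\eta$ and $\zeta$ by the same letters. On integrating by parts, \eqref{adjoint} says that $\pa_{\zbar}\eta-\pa_z\zeta$ is orthogonal to $\g_{>0}$. By \eqref{grading} this expression lies in $\g_{>0}$, so that \eqref{adjoint} holds exactly when it is zero. Now \eqref{adjoint} reads $L^*\eta=D^*\zeta$. As $D$ is elliptic, this can be solved for $\zeta$ if and only if $L^*\eta$ is orthogonal to $\ker D=H$.
\end{proof}

\subsection{Index, nullity and integrability}
Suppose now that
\begin{equation}\label{no-constant}
\text{$\psi_0$ contains no non-zero constant vector;}
\end{equation}
this certainly holds if $\varphi$ is full. A holomorphic section of $\g_{-2}$ is a constant matrix with image in $\psi_0$, and so is zero. On taking adjoints, we see that $\nabla'$ is injective on $\Gamma(\g_2)$. Also, $\g_{-2}$ is dual to $\g_2$, so that $H^1(K\otimes\g_2)=0$. Set
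\begin{equation}\label{h-chi}
h=\deg\g_2+(g-1)\rank\g_2,\qquad
\chi=\deg\g_1+(1-g)(\rank\g_1+2\rank\g_2).
\end{equation}
By the Riemann--Roch theorem, $h=\dim\Nn$ and $\chi=\dim H-\dim H^1(T)-h$. Explicitly,
\begin{equation}\label{degrees}
\begin{aligned}
\deg\g_2&=la+kb, & \rank\g_2&=kl,\\
\deg\g_1&=r(a+b)+(k-l)(a-b),\quad & \rank\g_1&=r(k+l).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:index}
Suppose that \eqref{no-constant} holds, and set $o=\dim\Ob$.
\begin{enumerate}
\item[(i)] We have $h-o\le\frac12\ind\varphi\le h$ and $\chi+o\le\frac12\nul\varphi\le\chi+2o$.
\item[(ii)] If $M=S^2$, then $\ind\varphi=2(h-o)$ and $\nul\varphi=2(\chi+2o)$.
\item[(iii)] If $o=0$, then the horizontal holomorphic maps near $\psi$ form a complex manifold of dimension $\chi$, and their middle legs form a family which shows that $\varphi$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
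Let $\mathcal V=\{\xi\in\Gamma(T):L\xi\in\Nn\}$. By \eqref{hodge} and the injectivity of $\nabla'$, the map $\xi\mapsto\xi_1$ is an isomorphism from $\mathcal V$ to $\Gamma(\g_1)$. Hence, by Proposition \ref{pr:hessian}, $\ind\varphi=2\iota$ and $\nul\varphi=2\kappa$, where $\iota$ and $\kappa$ are the complex index and nullity of $Q$ on $\mathcal V$.

(i) Set $H_0=H\cap\ker L$. This lies in the null space of $Q$, and has dimension $\chi+o$ by Lemma \ref{le:ob}. So $\kappa\ge\chi+o$. On a complement of $H_0$ in $H$, the form $Q=-\|L\,\cdot\|^2$ is negative definite, so that $\iota\ge\dim L(H)\ge h-o$. On the other hand, $\ker L$ has codimension at most $h$ in $\mathcal V$, and on it $Q=\|D\,\cdot\|^2$ is non-negative and vanishes only on $H_0$. Hence
\begin{equation}\label{upper}
\iota\le h\qquad\text{and}\qquad\iota+\kappa\le h+\chi+o .
\end{equation}
These inequalities give (i).

(ii) As $T$ is a quotient of a trivial bundle over $S^2$, we have $H^1(T)=0$; thus $\omega\in\Ob$ is determined by $\eta$. Write $\omega=\dd\Xi$ with $\Xi\in\Gamma(\g)$, and set $\xi=\Xi_{>0}$. By \eqref{grading}, $L\xi=\eta$ and $D\xi=\zeta$. So $\xi\in\mathcal V$, and $\xi$ lies in the null space of $Q$ by \eqref{adjoint}. Together with $H_0$, these sections show that $\kappa\ge\chi+2o$. Now use (i) and \eqref{upper}.

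(iii) By Lemma \ref{le:ob}, $H^1(T)=0$ and $L:H\to\Nn$ is surjective. The first fact implies that the holomorphic maps $\wt\psi:M\to F$ near $\psi$ form a complex manifold with tangent space $H$ at $\psi$, see \cite[Theorem II.1.7]{kollar}. Since $H^1(K\otimes\g_2)=0$, the spaces
$H^0\bigl(K\otimes\Hom(\wt\beta_1,\CC^{n+1}/\wt\beta_2)\bigr)$
form a holomorphic vector bundle over a neighbourhood of $\psi$ in this manifold. Differentiating sections of $\wt\beta_1$ modulo $\wt\beta_2$ defines a holomorphic section of that bundle, whose zeros are the horizontal maps. Its derivative at $\psi$ is $L$, by Proposition \ref{pr:hessian}. So the zero set is a complex submanifold near $\psi$, with tangent space $H_0$. The middle legs of its members are harmonic. By (i), $H_0$ is the whole null space of $Q$ on $\mathcal V$, so that $\xi\mapsto\xi_1$ maps it isomorphically onto the space of Jacobi fields.
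\end{proof}

\section{Obstructions and holomorphic differentials}\label{sec:differentials}

\subsection{The differentials of an obstruction}
We come to the main step.

\begin{theorem}\label{th:differentials}
Let $\psi$ be a horizontal holomorphic lift of a \emph{full} map $\varphi:M\to G_r(\cn^{n+1})$. Then there is a filtration $\Ob=\Ob_2\supset\Ob_3\supset\cdots$ by subspaces, and there are conjugate-linear maps
$$
q_j:\Ob_j\to H^0(K^j\otimes\End\varphi)\qquad(j\ge2),
$$
such that
\begin{enumerate}
\item[(i)] $\ker q_j=\Ob_{j+1}$;
\item[(ii)] $\bigcap_j\Ob_j=0$;
\item[(iii)] if $r=1$, then $\Ob_{n+2}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega=\eta+\zeta\in\Ob$. On a coordinate disc $U$, choose a matrix-valued function $Y$ with $\dd Y=\omega^*$. Then $Y_{\zbar}\in\g_{-2}$ and $Y_z\in\g_{<0}$, that is,
\begin{equation}\label{Y}
\begin{gathered}
Y_{\zbar}\,\beta_2=0,\qquad Y_{\zbar}\,\CC^{n+1}\subset\beta_1,\\
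Y_z\,\beta_1=0,\qquad Y_z\,\beta_2\subset\beta_1,\qquad Y_z\,\CC^{n+1}\subset\beta_2 .
\end{gathered}
\end{equation}
Let $\beta_i^\circ$ denote the annihilator of $\beta_i$; this is a holomorphic bundle of row vectors, and $\pa_z\Gamma(\beta_2^\circ)\subset\Gamma(\beta_1^\circ)$. For holomorphic sections $x$ of $\beta_2$ and $y$ of $\beta_1^\circ$ over $U$, define
\begin{equation}\label{two-point}
S_{y,x}(w,z)=y(w)\bigl(Y(w)-Y(z)\bigr)x(z)\qquad(w,z\in U).
\end{equation}
This does not depend on the choice of $Y$. By the first line of \eqref{Y}, $Yx$ and $yY$ are holomorphic, so that \emph{$S_{y,x}$ is holomorphic on $U\times U$}. It vanishes on the diagonal. With a prime denoting the derivative, we have
$$
\pa_zS_{y,x}=y(w)\bigl(Y(w)-Y(z)\bigr)x'(z)-y(w)Y_z(z)x(z).
$$
This also vanishes on the diagonal, since $Y_z\beta_2\subset\beta_1$. Further, this formula, its analogue for $\pa_w$, and the second line of \eqref{Y} give
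\begin{equation}\label{shift}
\pa_zS_{y,x}=S_{y,x'}\ \text{ if }x\in\Gamma(\beta_1),\qquad
\pa_wS_{y,x}=S_{y',x}\ \text{ if }y\in\Gamma(\beta_2^\circ).
\end{equation}

(i) Let $\Ob_j$ be the set of those $\omega$ for which all the $S_{y,x}$, on all discs, vanish to order at least $j$ along the diagonal. We have just seen that $\Ob_2=\Ob$. For $\omega\in\Ob_j$, write
$$
S_{y,x}(w,z)=(w-z)^j\bigl(q(y,x)(z)+O(w-z)\bigr).
$$
Then $q(y,x)\,\dd z^j$ is holomorphic, does not depend on the coordinate, and is bilinear in $y$ and $x$ over the holomorphic functions. If $x\in\Gamma(\beta_1)$, then $\pa_zS_{y,x}$ vanishes to order $j$ by \eqref{shift}, so that $q(y,x)=0$; similarly if $y\in\Gamma(\beta_2^\circ)$. Since $\beta_2/\beta_1=\varphi$ and $\beta_1^\circ/\beta_2^\circ$ is its dual, we obtain a global holomorphic section $q_j(\omega)$ of $K^j\otimes\End\varphi$. It is zero if and only if $\omega\in\Ob_{j+1}$.

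(ii) Let $\omega\in\bigcap_j\Ob_j$, so that all the $S_{y,x}$ are identically zero. Since $\varphi$ is full, the fibres of $\beta_2$ span $\cn^{n+1}$ and those of $\beta_1^\circ$ span its dual. By holomorphicity, this remains true over $U$. Choose points $w_i\in U$ and sections $y_i$ of $\beta_1^\circ$ such that the $y_i(w_i)$ form a basis of the dual space, and define a constant matrix $C$ by $y_i(w_i)C=y_i(w_i)Y(w_i)$. From $S_{y_i,x}(w_i,z)=0$ we get
$$
Y(z)x(z)=Cx(z)\qquad\text{for all $x$ and $z$.}
$$
On substituting this in \eqref{two-point}, we find $y(w)\bigl(Y(w)-C\bigr)x(z)=0$. As the $x(z)$ span, $y(Y-C)=0$ for all $y$. Thus $\tau=Y-C$ kills $\beta_2$ and has image in $\beta_1$, i.e., it is a section of $\g_{-2}$ over $U$, with $\dd\tau=\omega^*$.

Two such local sections differ locally by a constant matrix which kills $\beta_2$, and so they agree. Hence $\tau$ is defined on the whole of $M$. Then $\eta=\nabla'\tau^*$, so that $\eta=0$ by \eqref{hodge}. It follows that $\tau$ is a holomorphic function on $M$. So it is constant, and $\omega=0$.

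(iii) Let $r=1$ and $\omega\in\Ob_{n+2}$. By Theorem \ref{th:known}, $\beta_1=f_{(k-1)}$ and $\beta_2=f_{(k)}$ for a full holomorphic curve $f$. Let $x$ and $y$ be nowhere zero holomorphic sections of $f$ and of $f_{(n-1)}^\circ$, on a disc where the components of each have non-zero Wronskian, and set $S=S_{y,x}$. By \eqref{shift},
$$
\pa_w^{\,i}\pa_z^{\,j}S=S_{y^{(i)},x^{(j)}}\qquad(0\le i\le l,\ 0\le j\le k).
$$
All these functions vanish on the diagonal, and the last one does so to order at least $n+2$. As $k+l=n$, it follows that $S$ vanishes there to order at least $2n+2$.

Let $P_z$ and $\wt P_w$ be the monic holomorphic differential operators of order $n+1$ which annihilate the components of $x(z)$ and $y(w)$, respectively. Since
$$
S(w,z)=(yY)(w)\,x(z)-y(w)\,(Yx)(z),
$$
we have $\wt P_wP_zS=0$. However, if $S$ had finite order $s\ge2n+2$ along the diagonal, then $\wt P_wP_zS$ would have order exactly $s-2n-2$. Hence $S=0$. The $x^{(j)}$ and $y^{(i)}$ above form frames of $\beta_2$ and $\beta_1^\circ$, so all the functions \eqref{two-point} vanish on this disc. Thus $q_{n+2}(\omega),q_{n+3}(\omega),\ldots$ vanish in turn on an open set, and so everywhere. Now apply (ii).
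\end{proof}

\subsection{Harmonic two-spheres}
On $S^2$, the bundle $K$ has degree $-2$, and every holomorphic bundle is a sum of line bundles.

\begin{corollary}\label{co:grass}
Let $\varphi:S^2\to G_r(\cn^{n+1})$ be a full strongly isotropic harmonic map. Suppose that the degrees of the line bundle summands of $\varphi$ differ by at most $3$. Then $\varphi$ is regular, with $\ind\varphi=2h$ and $\nul\varphi=2\chi$, where $h$ and $\chi$ are given by \eqref{h-chi} and \eqref{degrees}.
\end{corollary}

\begin{proof}
For $j\ge2$, all summands of $K^j\otimes\End\varphi$ have negative degree. So $\Ob=0$ by Theorem \ref{th:differentials}, and we can apply Theorem \ref{th:index}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:numbers} for $\CP n$]
By Theorem \ref{th:known}, Corollary \ref{co:grass} applies to every full harmonic map $S^2\to\CP n$, the condition on the summands being vacuous when $r=1$. This gives integrability, and \eqref{h-chi} and \eqref{degrees} give the formulae in Theorem \ref{th:numbers}(ii). Fullness is an open condition. So, by \S\ref{subsec:jacobi}, the full harmonic maps form a submanifold, parametrized locally by the complex manifolds of Theorem \ref{th:index}(iii). These parametrizations are holomorphically compatible, since lifts are unique.
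\end{proof}

\subsection{Higher genus}
By Theorem \ref{th:differentials}(iii), when $r=1$ we have $\dim\Ob\le\sum_{j=2}^{n+1}\dim H^0(K^j)$. So Theorem \ref{th:index}(i) gives the following, where $B$ does not depend on the map.

\begin{corollary}\label{co:genus}
Let $\varphi:M\to\CP n$ be a full isotropic harmonic map. Set $B=n$ if $g=1$, and $B=n(n+2)(g-1)$ if $g\ge2$. Then, with $h$ and $\chi$ as in \eqref{h-chi},
$$
2(h-B)\le\ind\varphi\le2h,\qquad 2\chi\le\nul\varphi\le2(\chi+2B).\eqno\qed
$$
\end{corollary}

\section{Harmonic maps to spheres}\label{sec:spheres}

Let $\varphi:M\to S^{2m}$ be a full harmonic map. We identify it with its composition with the totally geodesic isometric immersion $S^{2m}\to\RP{2m}\subset\CP{2m}$, and call it \emph{isotropic} if that composition is. In that case its lift has $\psi_2=\ov\psi_0$, by Theorem \ref{th:known}. So $a=b$, and \eqref{identity} gives $E(\varphi)=2\pi a$. Thus, if $E(\varphi)=4\pi d$, then $\deg\psi_0=-2d$.

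The lift has values in the complex submanifold $F^{\mathbb R}=\{\psi\in F:\psi_2=\ov\psi_0\}$, a twistor space of $S^{2m}$, cf.\ \cite[\S6.1]{svensson-wood}. Transposition of matrices preserves each $\g_j$, and commutes with $\pa_z$, $\pa_{\zbar}$ and $^*$. The matrix $X=\xi-\xi^*$ of \S\ref{sec:second} is real if and only if $\xi$ is skew-symmetric. Hence \S\ref{sec:second} applies without change to variations of $\varphi$ in $S^{2m}$, on replacing $F$ by $F^{\mathbb R}$ and $\g$ by the subbundle $\g^{\mathbb R}$ with fibre $\mathfrak{so}(2m+1,\cn)$. The obstruction space becomes the subspace $\Ob^{\mathbb R}$ of skew-symmetric forms in $\Ob$.

The line bundle $\psi_1$ is trivial, so that $\g_1^{\mathbb R}$ is isomorphic to the dual of $\psi_0$, and $\g_2^{\mathbb R}$ to the second exterior power of that dual. They have ranks $m$ and $\frac12m(m-1)$, and degrees $2d$ and $2d(m-1)$. Thus the numbers \eqref{h-chi} become
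\begin{equation}\label{h-chi-real}
2h=(m-1)\bigl(4d+m(g-1)\bigr),\qquad\chi=2d+(1-g)m^2 .
\end{equation}

\begin{theorem}\label{th:sphere}
Let $\varphi:M\to S^{2m}$ be a full isotropic harmonic map of energy $4\pi d$. Set $B=0$, $m$ or $m(2m+1)(g-1)$ according as $g=0$, $g=1$ or $g\ge2$. Then, with $h$ and $\chi$ as in \eqref{h-chi-real},
$$
2(h-B)\le\ind\varphi\le2h,\qquad 2\chi\le\nul\varphi\le2(\chi+2B).
$$
If $g=0$, then $\varphi$ is regular.
\end{theorem}

\begin{proof}
For $\omega\in\Ob^{\mathbb R}$, we may take $Y$ to be skew-symmetric. Transposition maps $\beta_2$ onto $\beta_1^\circ$, and with $y=x^{\mathrm T}$ the function \eqref{two-point} is symmetric in $w$ and $z$. It therefore has even order along the diagonal, unless it is zero. Since $\varphi$ has rank one, $q_j$ vanishes on $\Ob^{\mathbb R}\cap\Ob_j$ for odd $j$. By Theorem \ref{th:differentials},
$$
\dim\Ob^{\mathbb R}\le\sum_{i=1}^m\dim H^0(K^{2i})=B .
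$$
Now apply the real version of Theorem \ref{th:index}.
\end{proof}

Since every full harmonic two-sphere is isotropic, the case $g=0$ gives Theorem \ref{th:numbers}(i). Theorem \ref{th:main} for spheres follows from it just as for $\CP n$.

\section{Harmonic two-spheres which are not full}\label{sec:non-full}

\subsection{Extra Jacobi fields}
Let $\varphi:S^2\to\CP n$ be a non-constant full harmonic map with lift $\psi$. Write $\beta_i^\vee$ for the dual bundle of $\beta_i$, and define
$$
L_0:H^0(\beta_2^\vee)\to H^0(K\otimes\beta_1^\vee),\qquad
(L_0y)(x)=\bigl(\pa_z(y(x))-y(\pa_zx)\bigr)\dd z .
$$
Its kernel contains the constant linear forms; write $\dim\ker L_0=n+1+\nu'$. Let $\nu''$ be the corresponding number for the conjugate map $\ov\varphi$, which has lift $(\ov\psi_2,\ov\varphi,\ov\psi_0)$.

If $\varphi:S^2\to S^{2m}$ is full, then $\nu'=\nu''$, and we denote this number by $\nu$. The coordinates of $\varphi$ are eigenfunctions with eigenvalue $2$ of the Laplacian of the induced (branched) metric. We shall see that this eigenvalue has multiplicity $2m+1+2\nu$. Thus $\nu>0$ exactly when $\varphi$ has \emph{extra eigenfunctions}; for such maps, see \cite{ejiri-boundary,lemaire-wood-S4}.

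\begin{theorem}\label{th:non-full}
Let $p\ge1$.

{\rm (i)} Let $\wh\varphi$ be the composition of a full harmonic map $\varphi:S^2\to\CP n$, $n\geq1$, with the inclusion in $\CP{n+p}$. Then
$$
\ind\wh\varphi=\ind\varphi+2p(a-k-\nu''),\qquad
\nul\wh\varphi=\nul\varphi+2p(n+1+\nu'+\nu'').
$$
All Jacobi fields along $\wh\varphi$ are integrable if and only if $\nu'\nu''=0$.

{\rm (ii)} Let $\wh\varphi$ be the composition of a full harmonic map $\varphi:S^2\to S^{2m}$, $m\geq1$, of energy $4\pi d$ with the inclusion in $S^{2m+p}$. Then
$$
\ind\wh\varphi=(m-1)(4d-m)+p(2d-m-\nu),\qquad
\nul\wh\varphi=4d+2m^2+p(2m+1+2\nu).
$$
All Jacobi fields along $\wh\varphi$ are integrable if and only if $\nu=0$.
\end{theorem}

\begin{proof}
(i) We use the lift $(\psi_0,\varphi,\psi_2\oplus\CC^p)$ of $\wh\varphi$, which satisfies \eqref{no-constant}. The bundles $T$ and $\g_2$ acquire $p$ summands $\beta_2^\vee$ and $\beta_1^\vee$, respectively, and on these the map $L:H\to\Nn$ is $L_0$. Set $c=\dim\coker L_0$. Since $\varphi$ is unobstructed, the obstruction space of $\wh\varphi$ has dimension $pc$. By the Riemann--Roch theorem,
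$$
\dim H^0(\beta_2^\vee)=b+k+1,\qquad\dim H^0(K\otimes\beta_1^\vee)=a-k,
$$
whence $\nu'-c=b-a+k-l$. By Theorem \ref{th:index}(ii), each new coordinate adds $2(a-k-c)$ to the index and $2(n+1+\nu'+c)$ to the nullity.

Let $\wt c$ be the number corresponding to $c$ for $\ov\varphi$. Conjugation preserves the nullity, and interchanges $a$ with $b$, and $k$ with $l$. So $\nu'+c=\nu''+\wt c$ and $\nu'-c=\wt c-\nu''$. Hence $c=\nu''$, which gives the formulae. If $\nu''=0$, then $\wh\varphi$ is regular by Theorem \ref{th:index}(iii). If $\nu'=0$, the same argument applies to its conjugate.

Now suppose that $\nu'>0$ and $\nu''>0$; then $k,l\ge1$, as $c=0$ when $k=0$. Fix a unit vector $e\in\cn^p$, and let $J$ be the space of Jacobi fields with values in $\Hom(\varphi,\cn e)$. It has complex dimension $n+1+\nu'+\nu''$. On a small disc $U$, choose a real-analytic unit section $s$ of $\varphi$, and set
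$$
\delta'=\pa_z-\ip{\pa_zs}{s},\qquad\delta''=\pa_{\zbar}-\ip{\pa_{\zbar}s}{s}.
$$
An element of $J$ maps $s$ to $ue$ for a function $u$. This function is real-analytic, determines that element, and satisfies the Jacobi equation, which has the form $\delta'\delta''u=\rho u$ for a fixed function $\rho$.

We can choose $U$ so that $\delta's,\ldots,(\delta')^ls$ is a frame of $\psi_2$, and $\delta''s,\ldots,(\delta'')^ks$ is a frame of $\psi_0$. The bundles $\psi_2$ and $\psi_0$ are closed under $\pa_z$ and $\pa_{\zbar}$, respectively. So there are operators with real-analytic coefficients,
$$
P'=(\delta')^{l+1}-\sum_{j=1}^lc_j'(\delta')^j,\qquad
P''=(\delta'')^{k+1}-\sum_{j=1}^kc_j''(\delta'')^j,
$$
such that $P's=P''s=0$. Let $J'$ and $J''$ be the kernels of $P'$ and $P''$ in $J$. We make three observations.

(a) \emph{We have $\dim J''\ge n+1+\nu'$ and $\dim J'\ge n+1+\nu''$.} Indeed, each $y\in\ker L_0$ gives a Jacobi field with $u=y(s)$, and distinct $y$ give distinct Jacobi fields, as in the proof of Theorem \ref{th:index}. Since $y$ is holomorphic on $\beta_2$, we have $P''u=y(P''s)=0$. The second inequality follows by conjugation.

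(b) \emph{We have $\dim(J'\cap J'')\le n+1$.} Indeed, the commutator $[\delta',\delta'']$ is multiplication by a function. So, for $u\in J'\cap J''$, the Jacobi equation and $P'u=P''u=0$ express all first derivatives of the $n+1$ functions
$$
u,\quad\delta'u,\ \ldots,\ (\delta')^lu,\quad\delta''u,\ \ldots,\ (\delta'')^ku
$$
linearly in terms of these functions. Hence $u$ is determined by their values at one point.

(c) \emph{If $u\in J$ is integrable, then $u\in J'\cup J''$.} Indeed, let $\varphi_t$ be a family of harmonic maps tangent to it. We can choose unit sections of $\varphi_t$ of the form $s_t=s+tue+O(t^2)$. Let $\delta'_t$ and $\delta''_t$ be the operators defined by $s_t$; since $e$ is orthogonal to $\cn^{n+1}$, they differ from $\delta'$ and $\delta''$ by $O(t^2)$. Form $P'_t$ and $P''_t$ from them, with the same coefficients $c'_j$ and $c''_j$ as before. By Theorem \ref{th:known}, each $\varphi_t$ has a horizontal holomorphic lift. The vectors $P'_ts_t$ and $P''_ts_t$ lie in its last and first legs, respectively, so that
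$$
0=\ip{P'_ts_t}{P''_ts_t}=t^2\,(P'u)\,\ov{P''u}+O(t^3).
$$
By analyticity, $P'u=0$ or $P''u=0$.

By (a) and (b), neither of $J'$ and $J''$ contains the other. So $J$ is not their union, and by (c) it contains a non-integrable Jacobi field.

(ii) In each normal direction, the Jacobi operator is the Laplacian of the induced metric minus $2$. Its complexification is the operator on $\Hom(\varphi,\cn e)$ considered in (i), with $n=2m$, $k=m$ and $a=2d$. So it has index $2d-m-\nu$ and nullity $2m+1+2\nu$. With Theorem \ref{th:numbers}(i), this gives the formulae.

If $\nu=0$, every Jacobi field along $\wh\varphi$ is the sum of one along $\varphi$ and an infinitesimal rotation, and so is integrable by Theorem \ref{th:main}. If $\nu>0$, take $s$ to be real. Then $\delta'=\pa_z$, and $P''$ is the conjugate of $P'$. So a real $u\in J'\cup J''$ lies in $J'\cap J''$, which by (b) is spanned by the coordinates of $\varphi$. Hence, by (c), an extra eigenfunction $u$ gives a non-integrable Jacobi field $ue$.
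\end{proof}

\subsection{Examples}
We finish by working out the formulae in some cases, the first two of which allow comparison with known results.

\begin{example}
Let $f$ be the rational normal curve in $\CP n$. Its $k$th Gauss transform has $a=k(l+1)$ and $b=(k+1)l$. So the index is $2kl(n+1)$, and the nullity is $2n(n+2)$, the real dimension of $\mathrm{SL}(n+1,\cn)$. For the Veronese map to $S^{2m}$ we have $d=\frac12m(m+1)$. So the nullity is $2m(2m+1)$, and the index is $m(m-1)(2m+1)$, as in \cite{ejiri-index}.
\end{example}

\begin{example}
A harmonic map $S^2\to\CP2$ which is neither holomorphic nor antiholomorphic is full, with $k=l=1$ and energy $\pi(a+b)$. It lies in a manifold of harmonic maps of complex dimension $a+b+4$, in agreement with \cite{crawford,lemaire-wood-CP2}, and has index $2(a+b-1)$.
\end{example}

\begin{example}
Compose the Veronese map $S^2\to S^4$ with \emph{any} rational function of degree $e\ge1$. The result is a full harmonic map with $d=3e$. It has index $12e-2$ and nullity $12e+8$, and all its Jacobi fields are integrable, wherever the branch points lie. In contrast, for the composition of a rational function with the totally geodesic inclusion $S^2\subset S^4$, Theorem \ref{th:non-full} gives index $4e-2-2\nu$ and nullity $4e+8+4\nu$, and integrability fails as soon as $\nu>0$.
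\end{example}

\end{document}
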